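\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cla}[theo]{Claim}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{defi}[theo]{Definition}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{A short proof of the Erd\H{o}s matching conjecture for 4-uniform hypergraphs with $n\ge 5s$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frankl, Lu, Ma and Wu proved that if $n$ is large and $n\ge 5s$, then an $n$-vertex $4$-uniform hypergraph with no $s+1$ pairwise disjoint edges has at most $\binom n4-\binom{n-s}4$ edges. We give a short, self-contained proof that uses only shifting and averaging and is valid for every $n\ge 10^4$. The same argument gives their stability theorem with a linear error term.
\end{abstract}

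\section{Introduction}

\noindent A \emph{$k$-graph} $H$ on $[n]=\{1,\dots,n\}$ is given by a set $E(H)$ of $k$-subsets of $[n]$, called \emph{edges}, and we write $e(H)=|E(H)|$. A \emph{matching} is a collection of pairwise disjoint sets, and $\nu(H)$ is the largest size of a matching in $E(H)$. Let $H_1$ consist of all $k$-sets that meet $[s]$, and let $H_k$ consist of all $k$-subsets of $[sk+k-1]$. Neither has a matching of size $s+1$, and Erd\H{o}s predicted that the larger of the two is extremal.

\begin{conj}[Erd\H{o}s \cite{E65}]
If $n\ge k(s+1)$ and $H$ is a $k$-graph on $[n]$ with $\nu(H)\le s$, then
\[
e(H)\le\max\left\{\binom nk-\binom{n-s}k,\ \binom{sk+k-1}k\right\}.
\]
\end{conj}

Erd\H{o}s verified this for $n$ large in terms of $k$ and $s$. Frankl \cite{F13} reached $n\ge(2k-1)s+k$, and Frankl and Kupavskii \cite{FK22} reached $n\ge(5k-2)s/3$ for large $s$. The case $k=2$ is due to Erd\H{o}s and Gallai \cite{EG59}. The case $k=3$ was settled by Frankl \cite{F17}, following \cite{FRR12,LM14}, and a shorter proof for $s\ge33$ appears in \cite{FRR17}.

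For $k=4$, Frankl, Lu, Ma and Wu \cite{FLMW} proved the conjecture when $n\ge5s$ and $n$ is large; they note that $n\ge10^{10^7}$ suffices. Their argument uses fractional covers, the case $k=3$, polynomial inequalities checked by computer, and the Frankl--R\"odl nibble. Stronger results soon followed. Hou, Hu and Liu \cite{HHL} treated $k=4$ and all $s\ge6004$ with computer certificates, and Babanskyy \cite{B} announced a computer-assisted proof of the $4$-uniform case. Cao, Liu and Zhang \cite{CLZ} treated $n\ge(k+1)s$ for every fixed $k$ and large $s$. They combine a probabilistic theorem of Vlassis and Thomas with Gr\"unbaum's inequality, compactness and weak regularity. Chi, Sun and Wang \cite{CSW} obtained the whole range of $n$ for fixed $k$ and large $s$ from a sharp tail inequality. The conjecture has since been proved for $s$ above an absolute constant \cite{WL}, and for all but finitely many triples $(n,k,s)$ \cite{IKK,L}.

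The purpose of this paper is to show that the theorem of Frankl, Lu, Ma and Wu has an elementary proof, which needs no computer and relies on none of the results above.

\begin{theo}\label{main}
Let $n,s$ be positive integers with $n\ge5s$ and $n\ge10^4$. Every $4$-graph $H$ on $[n]$ with $\nu(H)\le s$ satisfies $e(H)\le\binom n4-\binom{n-s}4$.
\end{theo}

The proof also yields stability, which we state after one definition.

\begin{defi}
A collection of subsets of $[n]$ is \textbf{stable} if, for every member $A$ and all $i<j$ with $i\notin A$ and $j\in A$, the set $A-j+i:=(A\setminus\{j\})\cup\{i\}$ is also a member.
\end{defi}

\begin{theo}\label{stab}
Let $n,s,H$ be as in Theorem~\ref{main}, and suppose that $E(H)$ is stable. Then
\[
|E(H_1)\setminus E(H)|\le 301\,\bigl(e(H_1)-e(H)\bigr).
\]
\end{theo}

\noindent Thus a deficit of at most $\varepsilon n^4$ edges leaves at most $301\varepsilon n^4$ edges of $H_1$ missing. This contains the stability theorem of \cite{FLMW}, where the bound is $400\varepsilon^{1/4}n^4$ and $s\ge cn$ is assumed.

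Our framework comes from the work on triple systems in \cite{F17,FRR17}, which was carried to higher uniformity in \cite{KK,HHL}. One passes to a stable non-uniform family, fixes a matching that avoids a small set $D$, and counts members on every $k$ sets of the matching. Averaging over partitions into transversals is a standard device in this setting; see, for instance, \cite{KK}. What we add is a particular choice of $D$ and of the matching (Lemma~\ref{rows}), and the count that it makes possible (Claims~\ref{array} and~\ref{four}). The choice is made at the last vertex that lies in a minimal member, in the spirit of the generating sets of Ahlswede and Khachatrian \cite{AK}. It ensures that any way of rematching some sets of the matching must use \emph{all} of their vertices.

In Section~2 we bound the size of a saturated family without singletons. In Section~3 we deduce Theorems~\ref{main} and~\ref{stab}.

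\section{A bound for saturated families}

\noindent From now on, a \emph{family} on $[n]$ is a collection of nonempty subsets of $[n]$, each of size at most four. A family $\G$ is \emph{$s$-saturated} if $\nu(\G)\le s$ and every nonempty set of size at most four that is not in $\G$ is disjoint from some $s$ pairwise disjoint members of $\G$. Equivalently, $\G$ is maximal among families with $\nu\le s$. We write
\[
f(n,s)=\binom n4-\binom{n-s}4 .
\]
The goal of this section is the following estimate.

\begin{theo}\label{sat}
Let $n\ge8000$ and $0\le s\le n/5$. A stable $s$-saturated family on $[n]$ that contains no singleton has at most $f(n,s)-sn^3/1800$ members of size four.
\end{theo}

\subsection{Preliminary results}

\noindent The first lemma is the usual shifting argument (see \cite{F87}); we include its proof.

\begin{lem}\label{shift}
Let $H$ be a $4$-graph on $[n]$ with $\nu(H)\le s$. There is a stable $s$-saturated family $\G$ on $[n]$ with at least $e(H)$ members of size four. If $E(H)$ is stable, then we may take $\G\supseteq E(H)$.
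\end{lem}

\begin{proof}
For $i<j$, the \emph{$(i,j)$-shift} replaces each member $A$ with $i\notin A$ and $j\in A$ by $A-j+i$, unless that set is already a member. This preserves the number of members of each size. To see that $\nu$ does not increase, take a matching in the shifted family that uses a new set $A$. All new sets contain $i$, so $A$ is the only new set in the matching, and $A-i+j$ is in the old family. If another set $B$ of the matching contains $j$, then $B$ avoids $i$ and was not moved, so $B-j+i$ is in the old family too. Hence exchanging $i$ and $j$ throughout the matching gives a matching of the old family.

Start from $E(H)$. For as long as possible, either add a set while keeping $\nu\le s$, or apply a shift that changes the family. The first operation increases the size of the family. The second keeps the size and decreases $\sum_A\sum_{v\in A}v$. So the process ends, and it ends in a stable $s$-saturated family. If $E(H)$ is stable, no edge of $H$ is ever moved.
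\end{proof}

The next lemma is the key to the proof.

\begin{lem}\label{rows}
Let $s\ge1$, and let $\G$ be a stable $s$-saturated family on $[n]$ with no singleton. Then there are an integer $m$, a set $D\subseteq[m]$ with $|D|\le3$, and a partition of $[m]\setminus D$ into members $E_1,\dots,E_s$ of $\G$, such that the following hold.
\begin{enumerate}[(1)]
\item A set $B$ of size at most four belongs to $\G$ if and only if $B\cap[m]$ does.
\item Any $s$ pairwise disjoint members of $\G$ that avoid $D$ cover $[m]\setminus D$.
\end{enumerate}
\end{lem}

\begin{proof}
By saturation, $\G$ is nonempty. It also contains every set $B$ of size at most four that includes a member $A$: otherwise $s$ disjoint members would avoid $B$, and $A$ would extend this matching. Let $m$ be the largest vertex that lies in an inclusion-minimal member of $\G$. All minimal members lie in $[m]$, so (1) follows.

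Choose a minimal member containing $m$, and delete $m$ from it to obtain $D$. Then $1\le|D|\le3$ and $D\notin\G$. By stability, $D\cup\{v\}\in\G$ for every $v\in[m]\setminus D$. If $s$ disjoint members avoided both $D$ and such a vertex $v$, then $D\cup\{v\}$ would extend them to a matching of size $s+1$. This proves (2).

Since $D\notin\G$, saturation gives $s$ disjoint members that avoid $D$. Shrink them to minimal members $E_1,\dots,E_s$. These lie in $[m]\setminus D$, and they cover it by (2).
\end{proof}

\subsection{Proof of Theorem~\ref{sat}}

\noindent If $s=0$ the family is empty, so let $s\ge1$. Denote the family by $\G$, and take $m,D,E_1,\dots,E_s$ from Lemma~\ref{rows}. Call the members of $\G$ \emph{good}, the vertices in $[m]$ \emph{active}, and the other vertices \emph{idle}. As $n\ge4s+3$, we can add idle vertices to $E_1,\dots,E_s$ to form pairwise disjoint $4$-sets $R_1,\dots,R_s$, which we call \emph{rows}. Each row has two, three or four active vertices. We use only two properties.
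\begin{enumerate}
\item[(P1)] Whether a set of size at most four is good depends only on its active vertices, and a good set has at least two of them.
\item[(P2)] If $j$ pairwise disjoint good sets lie in the union of $j$ rows, then they cover all active vertices of these rows. In particular, $j$ rows never contain $j+1$ pairwise disjoint good sets.
\end{enumerate}
Property (P1) holds by Lemma~\ref{rows}(1) and the absence of singletons. For (P2), add the sets $E_i$ of the other $s-j$ rows and apply Lemma~\ref{rows}(2).

A \emph{transversal} of some disjoint sets consists of one vertex from each, and a \emph{partial transversal} consists of at most one vertex from each. Four rows have $5^4=625$ partial transversals. We shall show that at most $360$ of them are good. The number to beat is $5^4-4^4=369$, which corresponds to the density $1-(4/5)^4$ of $H_1$ when $n=5s$.

\begin{cla}\label{small}
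Two rows have at most $4$ good transversals, and three rows have at most $48$.
\end{cla}

\begin{proof}
A good pair consists of active vertices, so the first bound is clear if both rows have two active vertices. Otherwise two pairs cannot cover the active vertices of the two rows. By (P2), the good transversals then form a bipartite graph without two disjoint edges. This graph is a star, so it has at most $4$ edges.

Split three rows at random into four disjoint transversals. At most three of these are good by (P2), so at most $\frac34\cdot4^3=48$ transversals are good.
\end{proof}

\begin{cla}\label{array}
Let $r\in\{3,4\}$, and let $X_1,\dots,X_r$ be $r$-subsets of distinct rows, each containing all active vertices of its row. Suppose that $X_1$ has no idle vertex and that $X_1\cup\dots\cup X_r$ has at most $q$ idle vertices. Then $X_1,\dots,X_r$ have at most
\[
r^{r-2}\bigl(r^2+\max\{q,\ r^2-3r+1\}\bigr)
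\]
good partial transversals of size $r-1$ or $r$. This bound is $336$ for $(r,q)=(4,5)$, and $33$ for $(r,q)=(3,2)$.
\end{cla}

\begin{proof}
Order the sets $X_i$ independently and uniformly at random, and write them one below another to form an $r\times r$ array. Let $x$ be the number of good columns, and let $y$ be the number of good $(r-1)$-subsets of columns. A given transversal is a column with probability $r^{1-r}$, and a given partial transversal of size $r-1$ lies in a column with probability $r^{2-r}$. So the number to be bounded equals $r^{r-2}\,\mathbb{E}[rx+y]$.

Suppose that $x=r$. A good $(r-1)$-subset of a column, together with the other columns, gives $r$ disjoint good sets. By (P2), the one omitted vertex is idle. Hence $y\le q$ and $rx+y\le r^2+q$.

Suppose that $x\le r-1$. Choose $r-1$ of the sets $X_i$; the columns split them into $r$ disjoint transversals. By (P2), at most $r-1$ of these are good. If $X_1$ is among the chosen sets, then at most $r-2$ are good, because $r-1$ transversals cannot cover the $r$ active vertices of $X_1$. Hence $y\le(r-1)+(r-1)(r-2)=(r-1)^2$, and $rx+y\le2r^2-3r+1$.
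\end{proof}

\begin{cla}\label{four}
Any four rows have at most $360$ good partial transversals.
\end{cla}

\begin{proof}
\emph{Case 1: three of the rows, say $R_1,R_2,R_3$, have exactly two active vertices each.} Let $R_4$ be the remaining row. We count partial transversals that are not good. In each of $R_1,R_2,R_3$ there are three ways to take no active vertex. The $3^3\cdot5=135$ partial transversals with no active vertex in these three rows are not good, by (P1). Next consider those with exactly one such vertex, lying in $R_i$, where $i\le3$. There are $2\cdot5=10$ ways to choose this vertex and the part in $R_4$, and at most $4$ of them give a good set, by Claim~\ref{small}. The $3^2$ choices in the other two rows do not affect goodness. So at most $625-135-3\cdot6\cdot9=328$ partial transversals are good.

In the remaining cases, at most two of the rows have exactly two active vertices.

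\emph{Case 2: some row has four active vertices.} The four rows have at most $2+2+1=5$ idle vertices. By Claim~\ref{array} with $(r,q)=(4,5)$, at most $336$ good partial transversals have size three or four. By Claim~\ref{small}, at most $6\cdot4=24$ have size two. The total is at most $360$.

\emph{Case 3: every row has an idle vertex.} Delete one idle vertex from each row, and let $a_j$ count the good partial transversals of size $j$ of the four resulting triples. Among any three of the triples, one has no idle vertex and the other two have at most one each. Applying Claim~\ref{array} with $(r,q)=(3,2)$ to each choice of three triples gives $a_3+2a_2\le4\cdot33$. By (P1), every good partial transversal of the original rows arises from a good one of the triples by adding the deleted vertices of some unused rows. So their number is
\[
a_4+2a_3+4a_2\le3^4+2\cdot4\cdot33=345. \qedhere
\]
\end{proof}

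It remains to sum over the rows. For $j\in\{2,3,4\}$, let $\gamma_j$ be the average number of good transversals of $j$ distinct rows, with $\gamma_j=0$ if $s<j$. Then
\begin{equation}\label{gam}
\gamma_2\le4,\qquad\gamma_3\le48,\qquad6\gamma_2+4\gamma_3+\gamma_4\le360 .
\end{equation}
The first two bounds come from Claim~\ref{small}. The third is the average of Claim~\ref{four} if $s\ge4$, and it follows from the first two if $s<4$.

Call a good $4$-set \emph{exceptional} if it meets $D$ or has two vertices in one row. By (P1), such a set contains either a pair of active vertices that meets $D$ or a pair inside a row. There are at most $(12s+3)+6s\le21s$ such pairs, so at most $\frac{21}2sn^2$ good $4$-sets are exceptional.

Write $n=(5+u)s$ with $u\ge0$. Every other good $4$-set consists of a good transversal of $j\in\{2,3,4\}$ rows and $4-j$ of the $(1+u)s$ vertices outside the rows. By \eqref{gam}, the number of these sets is at most
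\begin{align*}
\sum_{j=2}^4\binom sj\gamma_j\binom{(1+u)s}{4-j}
&\le\frac{s^4}{24}\bigl(6\gamma_2(1+u)^2+4\gamma_3(1+u)+\gamma_4\bigr)\\
&\le\frac{s^4}{24}\bigl(360+240u+24u^2\bigr).
\end{align*}
On the other hand, the identity $24\binom z4=z^4-6z^3+11z^2-6z$ gives
\[
f(n,s)\ge\frac{n^4-(n-s)^4}{24}-\frac34sn^2
=\frac{s^4}{24}\bigl(369+244u+54u^2+4u^3\bigr)-\frac34sn^2 .
\]
The two polynomials in $u$ differ by $9+4u+30u^2+4u^3$, which is at least $(5+u)^3/20$ coefficient by coefficient. Since $s^4(5+u)^3=sn^3$, the number of good $4$-sets is at most
\[
f(n,s)-\frac{sn^3}{480}+12sn^2\le f(n,s)-\frac{sn^3}{1800},
\]
where the last step uses $n\ge8000$. This proves Theorem~\ref{sat}. \qed

\section{Proof of Theorems~\ref{main} and~\ref{stab}}

\noindent Let $\G$ be the family given by Lemma~\ref{shift}. By stability, its singletons are $\{1\},\dots,\{t\}$ for some $0\le t\le s$. Put $n'=n-t$ and $s'=s-t$, so that $n'\ge4n/5\ge8000$ and $n'\ge5s'$.

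Let $\G'$ consist of the members of $\G$ that avoid $[t]$, viewed as a family on $[n]\setminus[t]$. It is stable and has no singleton. It is also $s'$-saturated. Indeed, every matching in $\G'$ extends by the $t$ singletons, and every matching of size $s$ in $\G$ has at least $s'$ members in $\G'$. By Theorem~\ref{sat}, $\G'$ has at most $f(n',s')-s'(n')^3/1800$ members of size four. Exactly $f(n,t)$ of the $4$-subsets of $[n]$ meet $[t]$, so
\begin{equation}\label{final}
e(H)\le f(n,t)+f(n',s')-\frac{s'(n')^3}{1800}=f(n,s)-\frac{s'(n')^3}{1800}.
\end{equation}
This proves Theorem~\ref{main}.

Now suppose that $E(H)$ is stable, take $\G\supseteq E(H)$, and put $\Delta=e(H_1)-e(H)$. An edge of $H$ outside $H_1$ avoids $[t]$, so it belongs to $\G'$. Hence, by \eqref{final},
\[
|E(H)\setminus E(H_1)|\le f(n',s')\le\frac{s'(n')^3}{6}\le300\Delta .
\]
Therefore $|E(H_1)\setminus E(H)|=\Delta+|E(H)\setminus E(H_1)|\le301\Delta$, which proves Theorem~\ref{stab}. \qed

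\bigskip

We have not optimized the constant $10^4$. Some lower bound on $n$ is necessary: for $n=30$ and $s=6$, the $4$-graph $H_4$ has $17550$ edges, while $f(30,6)=16779$.

\end{document}
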